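# Exact Magnon-Paramagnon Free Energy and Curie Temperature of a Weak Itinerant Ferromagnet with Long-Range Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional lattice metal with a rotationally invariant exchange interaction of range $R$. Near the Stoner point, the moment and the transition temperature are both of order $1/R$. We prove that $R^4$ times the interaction free energy per site of the infinite system converges, as $R\to\infty$, to the minimum of a Landau polynomial plus an explicit free energy of magnons and paramagnons. The two parts are of the same order.

This gives the Curie line exactly in that limit. For a spherical Fermi surface the transition is continuous at high temperature and discontinuous at low temperature, where the phase boundary shifts as $T^2\ln(1/T)$. The $T^{4/3}$ term of the inverse susceptibility has the sign opposite to Moriya's, and heating can induce ferromagnetism. Neither $T_c\sim m^{5/3}$ nor $T_c\sim m^{3/2}$ holds.

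## I Introduction

The ordering of localized spins is well understood, and spontaneous magnetization of the quantum Heisenberg ferromagnet has recently been proved [1]. For a metal with a small moment $m$, the Curie temperature is known only from approximations, and these disagree.

Stoner's theory gives $T_c\sim m$ [2]. The random phase approximation (RPA) supplies the magnons, the paramagnons and an expression for their free energy [3]. The self-consistent theory of Moriya and Kawabata [4] and the renormalization group of Hertz and Millis [5] add a positive $T^{4/3}$ term to the inverse susceptibility. This leads to $T_c\sim m^{3/2}$.

Karchev [6] obtained an $O(3)$-invariant magnon-paramagnon action from a lattice model with direct exchange. He equated $m$ to the density of free magnons with stiffness $\rho_s\propto m$, and found $T_c=\kappa m^{2/3}\rho_s\sim m^{5/3}$. The terms dropped from the action were not estimated, and the quadratic magnon dispersion was used at all momenta.

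Belitz, Kirkpatrick and Vojta argued that a term $m^4\ln m$ makes the transition discontinuous at low temperature [7]. A large interaction radius was used to organize the diagrams near the critical point in Refs. [8,9]. Maslov and Chubukov [9], whose work is the closest physical antecedent of ours, analyzed the dependence on field and temperature in two and three dimensions. These treatments are not rigorous.

On the mathematical side, mean-field theory is known to give the leading term for long-range forces [10]. The RPA has been proved for the ground state of an unpolarized repulsive gas in a box comparable to the interaction range [11]. In the thermodynamic limit, Benedikter, Lill, Porta and Schlein recently proved an upper bound on the ground-state energy at weak coupling [12].

Here we prove matching upper and lower bounds in the thermodynamic limit, at positive temperature, at the critical coupling and in both magnetic phases. The ring sum that appears is that of Ref. [3]. The new results are its exactness, with the amplitude and direction of the magnetization free to fluctuate, and the Curie line that follows from it. We use the direct exchange of Ref. [6] with a long range and without the Hubbard term.

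Section II states and proves the formula for the free energy. Section III extracts the Curie temperature and its scaling laws. Section IV discusses the scope of the results.

## II Magnon-paramagnon free energy

On a cubic torus of $V=L^3$ sites, let

$$H=H_0-\frac J2\sum_z A_z^{2}-\sum_x B\cdot\sigma_x,\qquad H_0=\sum_{k}\xi(k)\,c^\dagger_kc_k,\qquad A_z=\sum_x\varphi_z(x)\,\sigma_x .\tag{1}$$

The vector $\sigma_x=c_x^\dagger\tau c_x$ is twice the spin. The weight $\varphi_z(x)$ is $\varphi((x-z)/R)$, normalized to unit sum. The profile $\varphi\ge0$ is smooth and even, with compact support and unit integral. Put $w(q)=\hat\varphi(q)^2$.

The band $\xi$ is measured from the chemical potential. It is smooth and even, and $v=\nabla\xi\neq0$ on the Fermi surface. Let $N(E)$ be the density of states per spin, with $N_0=N(0)>0$. Let $\langle\cdot\rangle$ be the normalized Fermi-surface average with weight $1/|v|$.

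We assume that Stoner's theory predicts a continuous transition. Precisely, the fraction $\mathcal M_0(b)$ of the Brillouin zone where $|\xi|\le b$ obeys

$$\mathcal M_0(b)\le 2N_0b-u_0b^3\qquad(0\le b\le 1/N_0)\tag{2}$$

for some $u_0>0$. Then $u=-N''(0)/192$ is positive.

Any regular Fermi surface is allowed. Every such band $\xi_0$ has $\mathcal M_0(b)\le2N_0(b+Cb^3)$, so $\xi=\xi_0+\gamma\xi_0^3$ satisfies (2) for large $\gamma$. Increasing $\gamma$ increases $u$ without changing $N_0$ or $v$.

The weakly ferromagnetic regime is

$$T=\frac{\vartheta}{R},\qquad \frac1J=2N_0-\frac{8s}{R^2},\qquad |B|=\frac{\eta}{R^3}.\tag{3}$$

For a scaled exchange splitting $\Delta$ and $\omega\in2\pi\vartheta\mathbb Z$, define

$$\mathcal D_\Delta(q,\omega)=1-w(q)\Big\langle\frac{v\cdot q+\Delta}{v\cdot q+\Delta-i\omega}\Big\rangle,\qquad \Gamma(\Delta,\vartheta)=\vartheta\sum_\omega\int\frac{d^3q}{(2\pi)^3}\ln|\mathcal D_\Delta| ,\tag{4}$$

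$$\Phi(\Delta)=\Phi_0(\Delta)+\Gamma(\Delta,\vartheta)+\tfrac12\Gamma(0,\vartheta),\qquad \Phi_0=-s\Delta^2+u(\Delta^4+8\pi^2\vartheta^2\Delta^2).\tag{5}$$

The two $\Gamma$ terms are the transverse and longitudinal contributions. At $\omega=0$ we have $\mathcal D_\Delta=1-w$. Otherwise $\mathcal D_\Delta=1-w+w\langle\omega/(\omega+iv\cdot q+i\Delta)\rangle$, and concavity of the logarithm gives

$$0\ge\ln|\mathcal D_\Delta|\ge-w\ln\big[1+(|q|\max|v|+\Delta)^2/\omega^2\big].\tag{6}$$

So $\Gamma$ is finite, continuous and $O(1+\Delta)$.

**Theorem 1.** *Let $p_R=\lim_{L\to\infty}(T/V)\ln\mathrm{Tr}\,e^{-H/T}$, and let $p_0$ be the same quantity for $H_0$. For every $\vartheta>0$, real $s$ and $\eta\ge0$,*

$$\lim_{R\to\infty}R^4(p_R-p_0)=\max_{\Delta\ge0}\,[N_0\eta\Delta-\Phi(\Delta)].\tag{7}$$

By convexity in $\eta$, the spin per site satisfies $Rm\to N_0\Delta/2$ whenever $\eta>0$ and the maximizer is unique. As $\eta\downarrow0$, this $\Delta$ tends to the largest minimizer of $\Phi$.

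The proof first extracts a slowly varying molecular field. It then confines the remaining fluctuations to cubes, decouples the cubes, and solves a single cube.

We write $\epsilon=1/R$, $\beta=1/T$, $\delta=1/20$ and $k_0=1000$, and take $L\ge R^2$. Constants do not depend on $R$ or $L$. Norms of functions are maximum norms, and $\nabla$ acting on them is the lattice difference. The trace and Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Fermionic Matsubara frequencies are denoted by $\nu$.

### Free electrons in a slowly varying field

Let $h=\xi-\mathcal V$, where $\mathcal V(x)$ is a bounded Hermitian matrix of any size, and let $G(E)=(h-E)^{-1}$. Let $n_F$ be the Fermi function. Let $\bar n(b)$ be the zone average of $n_F(\xi-b)$, and $\bar n_0$ its zero-temperature form. The Sommerfeld expansion gives

$$\mathcal M(b):=\bar n(b)-\bar n(-b)=2N_0b+\tfrac13N''(0)(b^3+\pi^2T^2b)+O\big(b(b^4+T^4)\big).\tag{8}$$

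For a vector $b$, we write $\mathcal M(b)$ for $\mathcal M(|b|)\,b/|b|$.

The $j$-fold commutator of $h$ with a function of Lipschitz constant $1/d$ is $O(d^{-j})$. The $j$-fold commutator of $G$ is a sum of products of $r+1$ resolvents and $r$ commutators of $h$, with $1\le r\le j$. Choosing the function to be $0$ on $\Omega$ and $1$ on $\Omega'$, for sets at distance $d$, gives

$$\|1_\Omega G1_{\Omega'}\|\le C_jd^{-j}\sum_{r=1}^j|\mathrm{Im}\,E|^{-r-1}.\tag{9}$$

**Lemma 1.** *(a) If $\|\nabla\mathcal V\|\le C\epsilon$, the matrix $n_F(h)(x,x)$ lies between $\bar n_0(\mathcal V(x)\mp\epsilon^{1/3})$, up to $O(\epsilon^{1/3})$.*

*(b) If $\|\nabla^j\mathcal V\|\le C\epsilon^{j+1/10}$ for $0\le j\le k_0$, then $\|G(i\nu)1_x\|^2\le C/|\nu|$ and*

$$\|n_F(h)(x,x)-\bar n(\mathcal V(x))\|\le C\epsilon^{-\delta}\mathcal E+C\epsilon^5,\qquad \mathcal E=\|\nabla^2\mathcal V\|+\|\nabla\mathcal V\|^2 .$$

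*Proof.* Put $h_x=\xi-\mathcal V(x)$, with the potential frozen at $x$.

(a) Duhamel's formula and the bounded group velocity give $\|(e^{-ith}-e^{-ith_x})1_x\|\le C\epsilon t^2$. For a step function smoothed on the scale $\kappa$, replacing $h$ by $h_x$ therefore costs $C\epsilon/\kappa^2$. Enclose $n_F$ between two such steps, up to an exponentially small error, with $\kappa=\epsilon^{1/3}$.

(b) Cut $\mathcal V$ off smoothly at distance $R^{1+1/(20k_0)}$ from $x$, and pass to $\mathbb Z^3$. By (9) this changes $G(x,x)$ by $O(\epsilon^{10})$ for $|\mathrm{Im}\,E|\ge T$.

We use the theorem of Jensen, Mourre and Perry [13]. Suppose that the first $j+2$ iterated commutators of $h$ with a self-adjoint $\mathcal A$ are bounded, and that $i[h,\mathcal A]\ge c>0$ on the spectral subspace of an interval around $0$. Then $\partial_E^jG$, taken between vectors in the domain of $\mathcal A^{j+1}$, is bounded for $\mathrm{Re}\,E$ near $0$ and $\mathrm{Im}\,E\neq0$. Taking direct sums shows that the bound is uniform over a family obeying these hypotheses uniformly.

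Choose for $\mathcal A$ the symmetrized product of $\nabla\xi$ with the position measured from $x$. Then $i[\xi,\mathcal A]=|\nabla\xi|^2$. The cut-off potential and its first $k_0-1$ commutators with $\mathcal A$ are $O(\epsilon^{1/20})$. Hence $G(x,x)$ has $k_0-3$ bounded derivatives on the imaginary axis. The first claim follows from $\|G1_x\|^2=\|\mathrm{Im}\,G(x,x)\|/|\nu|$.

Next expand $G$ about $G_x=(h_x-E)^{-1}$ to second order in the original $\mathcal V-\mathcal V(x)$. In the first-order term, the part that is odd under reflection about $x$ cancels. Since $\||x'-x|G_x1_x\|\le C|\mathrm{Im}\,E|^{-2}$,

$$\|(G-G_x)(x,x)\|\le C\mathcal E\,(|\mathrm{Im}\,E|^{-4}+|\mathrm{Im}\,E|^{-5}).$$

Use this directly for $|\nu|\ge\kappa=\epsilon^{\delta/5}$. For smaller $|\nu|$, use the Taylor formula at $\pm i\kappa$. Cauchy's estimate bounds its terms by $C(\kappa^{-5}\mathcal E+\epsilon^{10})$, and its remainder is $O(\kappa^{k_0-3})$. Finally sum $n_F(h)=\frac12-T\sum_\nu G(i\nu)$. ∎

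### The molecular field

Let $K$ be the kernel with $\hat K=(1+c_0R^2\hat q^2)^{-k_0}$, where $\hat q^2=\sum_j2(1-\cos q_j)$. It is an average of lattice heat kernels. Thus it is a probability kernel, and $\sum_x|\nabla^jK^r(x)|\le C\epsilon^jr^{-1/2}$ for $1\le j\le k_0$. For small $c_0$ we have $|\hat\varphi_0|^2\le(1+2c_0R^2\hat q^2)^{-k_0}$, so

$$\hat K-|\hat\varphi_0|^2\ge c\min(1,R^2\hat q^2)\,\hat K .\tag{10}$$

Call a vector field $b$ *slow* if $\|b\|\le C\epsilon^{1-\delta}$ and $\|\nabla^jb\|\le C\epsilon^{j+4/3}$ for $1\le j\le k_0$. We consider Hamiltonians $H_b-W$, where

$$H_b=H_0-b\cdot\sigma,\qquad W=\frac{\lambda J}2\sum_{z\in\mathcal Q}(A_z-\bar A_z)^2=\tfrac12(\sigma-\bar M)\cdot J^\lambda(\sigma-\bar M).$$

Here $\bar A_z=\sum_x\varphi_z(x)\bar M_x$, and dot products of fields include the sum over sites. We also need a larger kernel $J'=J_1\chi K\chi$. There are two cases.

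*Case I* is the model (1). Here $\mathcal Q$ is the whole torus, $\lambda=1$, $b=B$, $\bar M=0$, $\chi=1$ and $J_1=J(1+\epsilon^3)$.

*Case II* has $\lambda<1$, $J_1=J(1+\lambda)/2$, a slow field $b$, and $\bar M$ equal to the magnetization in the Gibbs state of $H_b$.

- The set $\mathcal Q$ consists of $n$ cubes $Q_i$ of side $\ell R$, chosen from a periodic array with gaps $\sqrt\ell R$. At their centres $2R|b|\le\Delta_1$.
- The cutoff $0\le\chi\le1$ is smooth on the scale $R$. It equals $1$ on the supports of the $\varphi_z$ with $z\in\mathcal Q$, and vanishes beyond a further distance $R$.
- The electrons may carry a flavour index on which $H_b$ acts trivially. Near $Q_i$, the $\sigma$ in $W$ and in the sources below is then the spin density of one flavour state $\mathsf e_i$.

In case II, constants may depend on $\lambda$ and $\Delta_1$, but not on $n$, $\ell$ or the flavours. We take $R$ large at fixed large $\ell$.

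By (10), $D=J'-J^\lambda$ is positive definite on the sites where $\chi\ne0$. In the spirit of Bogolyubov's approximating Hamiltonian method [14], introduce sources $y$ on these sites and put

$$F(y)=T\ln\mathrm{Tr}\,e^{-\beta(H_b-W-y\cdot(\sigma-\bar M))}.$$

Choose $y$ to maximize $F(y)-\frac12y\cdot D^{-1}y$. Let $\rho$ be the corresponding Gibbs state and $M=\rho(\sigma)$. Stationarity gives $y=D(M-\bar M)$. Hence $\rho$ is the Gibbs state of

$$H_b-\psi\cdot\sigma-\frac{\lambda J}2\sum_{z\in\mathcal Q}(A_z-\rho(A_z))^2,\qquad\psi=J'(M-\bar M).\tag{11}$$

Comparison with $y=0$ gives, with $S$ the entropy,

$$F(0)\le TS(\rho)-\rho(H_b)+\frac{\lambda J}2\sum_{z\in\mathcal Q}\mathrm{Var}_\rho A_z+\tfrac12\psi\cdot(M-\bar M).\tag{12}$$

A *test function* is $f(x)=\epsilon^3\tilde f(\epsilon(x-z))$, supported where $\chi=1$, with $\tilde f$ in a bounded subset of $C_c^\infty$. Write $\sigma^\alpha(f)=\sum_xf(x)\sigma^\alpha_x$.

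**Lemma 2.** *$\mathrm{Var}_\rho\,\sigma^\alpha(f)\le C\epsilon^3(\epsilon+\mu_f)$, where $\mu_f$ is the maximum of $|M|+|b+\psi|$ on the support of $f$.*

*Proof.* Let $X=\sigma^\alpha(f)-\rho(\sigma^\alpha(f))$. At the maximum, the Hessian of $F$ is at most $D^{-1}$. The Duhamel product therefore satisfies

$$(X,X)\le Tf\cdot D^{-1}f\le C\epsilon^4 .$$

The last step uses (10), the rapid decay of $\hat f$, and the summability of $1/q^2$ in three dimensions. In case I the mode $q=0$ adds only $O(T/\epsilon^3V)$. In case II we use $D\ge\chi(J_1K-\lambda J\varphi_0*\varphi_0)\chi$.

Let $\mathcal C$ be the mean double commutator of $X$ with (11). From $x\coth x\le1+|x|$ and the Schwarz inequality one has the standard bound [15]

$$\rho(X^2)\le(X,X)+\tfrac12\sqrt{\beta\,\mathcal C\,(X,X)}.$$

There are three contributions to $\mathcal C$.

- The hopping gives at most $C\sum|\xi_{xx'}|(f_x-f_{x'})^2\le C\epsilon^5$.
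- The field gives at most $C\epsilon^3\mu_f^2$.
- The interaction gives $O(R^3)$ terms of the forms $\epsilon^6\rho(\sigma(f')^2)$ and $\epsilon^6\rho(\{A_z-\rho(A_z),\sigma(f')\})$. Each $f'$ is a test function supported inside the support of $f$.

Operator norms first give $\mathcal C\le C\epsilon^3$, so the variance of every test function is $O(\epsilon^3)$. Inserting this improves the bound to $\mathcal C\le C\epsilon^3(\epsilon^2+\mu_f^2)$, which proves the lemma. ∎

To control $M$ we use an exact Dyson equation, in the projection form of Ref. [16]. Let $\rho$ be the Gibbs state of a one-body Hamiltonian $h$ minus $W'=\frac{\lambda J}2\sum_z X_z^2$, where $X_z$ is $A_z$ minus a constant.

Give the odd operators the scalar product $\langle O,O'\rangle=\rho(\{O^\dagger,O'\})$. The commutator $\mathcal L$ with the Hamiltonian is self-adjoint, and the equilibrium condition reads $\rho(O'O^\dagger)=\langle O,n_F(\mathcal L)O'\rangle$. The map $If=c^\dagger(f)$ is an isometry, and

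$$\mathcal LI=Ih+Y,\qquad Yf=-[W',c^\dagger(f)]=-\frac{\lambda J}2\sum_{z,\alpha}\{X^\alpha_z,c^\dagger(\varphi_z\tau^\alpha f)\}.$$

A flavour projection is understood in the last expression. With $\mathcal R=(\mathcal L-i\nu)^{-1}$, we obtain

$$\mathcal RI=IG-\mathcal RYG,\qquad I^*\mathcal RI=G-G(I^*Y-Y^*\mathcal RY)G .\tag{13}$$

Commuting $X_z$ with $c^\dagger$ costs $O(\epsilon^3)$, and $\sum_z\|\varphi_zf\|^2\le C\epsilon^3\|f\|^2$ in the one-particle norm. The Schwarz inequality then gives

$$\|Yf\|^2\le C\epsilon^3\|f\|^2\sum_{z:\,\varphi_zf\neq0}\big(\rho(X_z^2)+\epsilon^6\big).\tag{14}$$

**Lemma 3.** *In case I, $b+\psi$ is slow and $|M|\le C|b+\psi|+C\epsilon^2$. In case II, $\|M-\bar M\|\le C\epsilon^2$.*

*Proof.* Apply (13) to (11), and put $\mu=\|M\|+\|\bar M\|+\|b\|$. Split $f$ over cubes of side $R$. Distant pieces of $Yf$ anticommute and are therefore orthogonal. So (14) and Lemma 2 give $\|Y\|^2\le C\epsilon^3(\epsilon+\mu)$.

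Since $\rho(X_z)=0$, only the exchange term survives in $I^*Y$. Its matrix element between $f'$ and $f$ is at most $C\sum_z\|\varphi_zf'\|\,\|\varphi_zf\|$, so $\|I^*Y\|\le C\epsilon^3$. Consequently $M_x$ differs from the free magnetization in the field $b+\psi$ by at most

$$CT\sum_\nu\epsilon^3\Big(1+\frac{\epsilon+\mu}{|\nu|}\Big)\|G(i\nu)1_x\|\,\|G(-i\nu)1_x\| .\tag{15}$$

With $\|G\|\le1/|\nu|$, this is $O(\epsilon)$. Lemma 1(a) now yields

$$\|M\|\le\mathcal M_0\big(\|b\|+J_1\|M-\bar M\|+\epsilon^{1/3}\big)+C\epsilon^{1/3}.$$

In case I, $2N_0J_1=1+O(\epsilon^2)$, and (2) gives $\mu\le C\epsilon^{1/9}$. In case II, $2N_0J_1\le1-c$ and $\bar M=\mathcal M(b)+O(\epsilon^3)$, so $\mu\le C\epsilon^{1/3}$.

Lemma 1(b) therefore applies in both cases. Using it in (15), together with $\|G\|\le1/|\nu|$ at large $|\nu|$, we obtain

$$M_x=\mathcal M(b_x+\psi_x)+O(\epsilon^{2-\delta}\mu+\epsilon^3\ln R).\tag{16}$$

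In case II, subtract $\bar M$. The Lipschitz constant of $\mathcal M$ is $2N_0+o(1)$ here, so $\|M-\bar M\|\le C\epsilon^{3-2\delta}$.

In case I, (8) and (16) give $\mu^3\le C\epsilon^{2-\delta}\mu+C\epsilon^3\ln R$. Hence $\mu\le C\epsilon^{1-\delta}$. It follows that $\psi=K(\psi+e)$ with $\|e\|\le C\epsilon^{3-3\delta}$. Iterating this equation $R$ times gives

$$\|\nabla^j\psi\|\le C\epsilon^j(\mu R^{-1/2}+R\|e\|)\le C\epsilon^{j+4/3}.\qquad∎$$

### Decoupling the cubes

In case II put $\mathcal Z_{\mathcal Q}=\mathrm{Tr}\,e^{-\beta(H_b-W)}/\mathrm{Tr}\,e^{-\beta H_b}$. Equation (12), Lemmas 2 and 3, and the variational principle for $H_b$ give

$$0\le\ln\mathcal Z_{\mathcal Q}\le Cn\ell^3\tag{17}$$

for every choice of flavours.

**Lemma 4.** *For a single flavour, $|\ln\mathcal Z_{\mathcal Q}-\sum_i\ln\mathcal Z_{Q_i}|\le Cn$.*

*Proof.* We use a Hamiltonian form of the covariance interpolation familiar from cluster expansions [17]. Take $n+1$ flavours and

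$$\mathsf e_i=\cos t\,|0\rangle+\sin t\,|i\rangle,\qquad \mathsf e_i^\perp=\partial_t\mathsf e_i .$$

At $t=0$ we have $\mathcal Z_{\mathcal Q}$, and at $t=\pi/2$ we have $\prod_i\mathcal Z_{Q_i}$.

Let $\rho$ now be the Gibbs state of $H_b-W$ at angle $t$. Convexity in $\lambda$, and (17) at the coupling $(1+\lambda)/2$, give $\rho(W)\le C\epsilon n\ell^3$.

Let $1_i$ project on the supports of the $\varphi_z$ with $z\in Q_i$. Write $Y=\sum_iY_i$ with $Y_i=Y1_i$. By (14), $\sum_i\|Y_i\|^2\le C\epsilon^4n\ell^3$. Differentiating the flavour rotation gives

$$\partial_t\ln\mathcal Z=-2\beta\,\mathrm{Re}\sum_i\mathrm{Tr}\big[Y_i^*\,n_F(\mathcal L)\,I\,1_i\,|\mathsf e_i^\perp\rangle\langle\mathsf e_i|\big].$$

Insert $n_F(\mathcal L)=\frac12-T\sum_\nu\mathcal R$ and the first identity in (13). Both $Y_i$ and $Y_i^*I$ annihilate states of flavour $\mathsf e_i^\perp$, and $G$ conserves flavour. Only terms joining different cubes remain:

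$$|\partial_t\ln\mathcal Z|\le2\sum_\nu\sum_{i\ne j}\frac{\|Y_i\|\,\|Y_j\|}{|\nu|}\,\|1_jG(i\nu)1_i\|_1 .$$

Here $G$ is the one-flavour resolvent.

Let $d_{ij}R$ be the distance between the two supports. Repeat the derivation of (9) with twelve commutators. Estimate the two outer resolvents in Hilbert-Schmidt norm by Lemma 1(b). This gives

$$\|1_jG1_i\|_1\le C\ell^3R^2d_{ij}^{-12}/|\nu|.$$

Since $\sum_jd_{ij}^{-12}\le C\ell^{-6}$ and $\sum_\nu\nu^{-2}\le CR^2$, the derivative is $O(n)$. ∎

### A single cube

Let $\Gamma_\lambda$ denote (4) with $w$ replaced by $\lambda w$.

**Lemma 5.** *Let $\Delta\le\Delta_1$ be the value of $2R|b|$ at the centre of a cube $Q$. If first $R\to\infty$ and then $\ell\to\infty$,*

$$\vartheta\ell^{-3}\ln\mathcal Z_Q+\Gamma_\lambda(\Delta,\vartheta)+\tfrac12\Gamma_\lambda(0,\vartheta)\to0,$$

*uniformly over slow fields.*

*Proof.* Fix $\ell$ and pass to a subsequence along which $\Delta$ converges. The function $\mathcal Z_Q(\lambda)$ is entire, and $|\mathcal Z_Q(\lambda)|\le\mathcal Z_Q(|\lambda|)$ because the interaction is a sum of squares. By (17) it is bounded on compact subsets of $|\lambda|<1$, uniformly in $R$. By Vitali's theorem it suffices to find the limits of its Taylor coefficients.

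Put $\tilde X_z=R^2(A_z-\bar A_z)$, so that $\beta W=(\lambda J/2\vartheta)\,\epsilon^3\sum_z\tilde X_z^2$. The coefficients are integrals of free time-ordered moments of $\tilde X$, at times $\beta t$ with $0\le t\le1$.

The first cumulant vanishes. The $r$-th is a sum of loops with $r$ vertices of norm $O(\epsilon)$ and rank $O(R^3)$. The vertices are joined by propagators $\pm C_t$, where $C_t=e^{-\beta th}(1+e^{-\beta h})^{-1}$ has norm at most one. The $r$-th cumulant is therefore $O(\epsilon^{r-3})$.

Let $1_Q$ include the supports of the $\varphi_z$. For $0<t<1$ we have $C_t\le C(t)\,T|G(i\pi T)|$, so Lemma 1(b) gives $\|1_QC_t\|_2=O(R)$. For almost all times, a loop with $r=3$ contains two such propagators and is $O(\epsilon)$. Thus all cumulants with $r\ge3$ are bounded and tend to zero almost everywhere.

For $r=2$, replace $b$ by its value $b_c$ at the centre, with resolvent $G_c$. Slowness and the resolvent identity give $\|1_Q(G-G_c)\|_2\le CR^{3/2}\epsilon^{4/3}|\nu|^{-3/2}$. After the frequency sum, $1_QC_t$ changes by $O(R^{2/3})$ in Hilbert-Schmidt norm. The covariance therefore changes by $o(1)$ for $0<t<1$.

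Equal times cause no difficulty. The autocorrelation of a component of $\tilde X_z$ is convex in $t$ and symmetric about $1/2$. Its initial slope is $-\beta/2$ times the mean double commutator, which is $O(1)$ as in Lemma 2. So the variances are bounded and converge, and they dominate all the covariances.

In the constant field, use

$$\int d\xi\,n_F(\xi)\,[1-n_F(\xi+\epsilon E)]=\frac{\epsilon E}{1-e^{-E/\vartheta}},\qquad \int_0^1dt\,\frac{Ee^{-t(E-i\omega)/\vartheta}}{1-e^{-E/\vartheta}}=\frac{\vartheta E}{E-i\omega}.$$

Since $2N_0J\to1$, the covariance times $J/\vartheta$ tends to the kernel of a convolution operator $\mathcal K$ on $\mathbb R^3\times[0,1]$. Its symbols in the three polarizations are $1-\mathcal D_{\Delta}$, $1-\mathcal D_{-\Delta}$ and $1-\mathcal D_0$. In particular $\|\mathcal K\|\le1$.

Only pairings survive. With $P$ the projection on the scaled cube, we get

$$\ln\mathcal Z_Q\to\sum_{r\ge1}\frac{\lambda^r}{2r}\mathrm{Tr}(P\mathcal KP)^r ,$$

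where the $r=1$ trace means the integrated equal-time variance.

For $r\ge2$, this trace differs from $\mathrm{Tr}\,P\mathcal K^rP$ by at most $r^2\|[P,\mathcal K]\|_2^2$. The kernels of $\mathcal K$ for $\Delta\le\Delta_1$ form a compact subset of $L^2$, so $\|[P,\mathcal K]\|_2^2=o(\ell^3)$ uniformly. Summing the series, and using $\mathcal D_{-\Delta}=\overline{\mathcal D_\Delta}$, proves the lemma. ∎

Since $|1-\lambda(1-\mathcal D_\Delta)|\ge1-w$, dominated convergence gives $\Gamma_\lambda\to\Gamma$ as $\lambda\uparrow1$, uniformly for $\Delta\le\Delta_1$.

### Proof of Theorem 1

Let $p_0(b)$ be the free pressure in a constant field of size $b$. For $b=\epsilon\Delta/2$ with $\Delta\le CR^\delta$, integration of (8) gives

$$p_0(b)-p_0(0)-\frac{(b-|B|)^2}{2J}=\epsilon^4\,[N_0\eta\Delta-\Phi_0(\Delta)+o(1)].\tag{18}$$

The same holds with $J_1$ of case I in place of $J$.

*Lower bound.* Take a constant $b$ along $B$ with $|b|=\epsilon\Delta/2$, and put $A'=(b-B)/J$. Then

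$$H=H_b-\frac J2\sum_z(A_z-A')^2+\frac{V(b-B)^2}{2J}.$$

By (8), $A'-\bar A=O(\epsilon^3)$. Use

$$(A_z-A')^2\ge\lambda(A_z-\bar A)^2-\frac\lambda{1-\lambda}(A'-\bar A)^2,$$

and discard the squares outside the full array of cubes. Lemmas 4 and 5 and Eq. (18) give the lower bound, in the successive limits $R\to\infty$, $\ell\to\infty$, $\lambda\uparrow1$.

*Upper bound.* Take the state $\rho$ of case I and put $b=B+\psi$, which is slow by Lemma 3. Since $\hat K\le1$, we have $\psi\cdot M\ge\psi\cdot\psi/J_1$. Equation (12) becomes

$$T\ln\mathrm{Tr}\,e^{-\beta H}\le TS(\rho)-\rho(H_b)+\frac J2\sum_z\mathrm{Var}_\rho A_z-\frac1{2J_1}\sum_x(|b_x|-|B|)^2 .$$

Put $\Delta_z=2R|b_z|$. It varies by $o(1)$ over a cell of the array. Lemmas 2 and 3 give $\mathrm{Var}_\rho A_z\le C_0\epsilon^4(1+\Delta_z)$, with $C_0$ independent of $\lambda$, $\ell$ and $\Delta_1$.

Let $\mathcal Q$ consist of the cubes with $\Delta_z\le\Delta_1$ at the centre. For $z\in\mathcal Q$, bound the fraction $\lambda$ of the variance by $\lambda\rho((A_z-\bar A_z)^2)$. Bound all remaining variance by the preceding estimate. The variational principle gives

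$$TS(\rho)-\rho(H_b-W)\le T\ln\mathrm{Tr}\,e^{-\beta H_b}+T\ln\mathcal Z_{\mathcal Q}.$$

Switching on $b$ linearly and using Lemma 1(b), the first term on the right is $\sum_xp_0(|b_x|)+o(\epsilon^4V)$.

Now apply (18) and Lemmas 4 and 5 cell by cell, measuring contributions per site in units of $\epsilon^4$.

- A retained cell contributes at most $N_0\eta\Delta-\Phi(\Delta)$, plus an error that vanishes in the same successive limits.
- Any other cell contributes at most $N_0\eta\Delta-\Phi_0(\Delta)+C(1+\Delta)$, with $C$ independent of $\Delta_1$. This is below $-\Phi(0)$ once $\Delta_1$ is large.

This proves (7). ∎

## III Curie temperature and scaling behavior

Put $g(\Delta,\vartheta)=[\Gamma(\Delta,\vartheta)-\Gamma(0,\vartheta)]/\Delta^2$. By Theorem 1, the limiting moment is positive for $s>s_c(\vartheta)$ and zero for $s<s_c(\vartheta)$, where

$$s_c(\vartheta)=8\pi^2u\vartheta^2+\inf_{\Delta>0}\big[u\Delta^2+g(\Delta,\vartheta)\big].\tag{19}$$

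This is the exact Curie line. We write $RT_c$ for the supremum of the $\vartheta$ with $s>s_c(\vartheta)$. The value $\vartheta=0$ means the limit $\vartheta\downarrow0$ of these formulas.

From now on the Fermi surface is a sphere with constant speed $v$, and $\varphi$ is radial, with $w=1-aq^2+O(q^4)$. For $\omega>0$,

$$\mathcal D_\Delta=1-w+w\,\omega\,\mathcal G(\omega+i\Delta),\qquad\mathcal G(z)=\frac1{vq}\arctan\frac{vq}z .\tag{20}$$

For $\omega,vq\ll\Delta$ and small $q$, this reduces to the magnon form $aq^2-i\omega/\Delta$. For $\omega,\Delta\ll vq$ and small $q$, it reduces to

$$aq^2+\frac{\pi\omega}{2vq}-\frac{i\omega\Delta}{v^2q^2}.$$

The last term describes precession. It is missing from the actions of Refs. [5,6].

**Theorem 2.** *The function $g$ extends to a bounded continuous function on $\Delta,\vartheta\ge0$, with*

$$g(0,\vartheta)=\vartheta\sum_{\omega>0}\int\frac{d^3q}{(2\pi)^3}\,\frac{\omega^2}{(\omega^2+v^2q^2)^2}\,\frac w{\mathcal D_0}\Big(\frac w{\mathcal D_0}-2\Big).\tag{21}$$

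*(i) For large $\vartheta$ the transition is continuous and $s_c=8\pi^2u\vartheta^2+g(0,\vartheta)$. As $s\to\infty$, the ratio of $T_c$ to the low-temperature moment tends to Stoner's value $1/\pi N_0$.*

*(ii) For small $\vartheta$ the transition is discontinuous. The largest minimizer $\Delta_*$ of $u\Delta^2+g(\Delta,0)$ is positive, and as $\vartheta\to0$*

$$s_c(\vartheta)-s_c(0)\sim\frac{\vartheta^2\ln(1/\vartheta)}{36\,va\,\Delta_*^2}.\tag{22}$$

*(iii) As $\vartheta\to0$,*

$$g(0,\vartheta)-g(0,0)\sim-\frac{8\,|\zeta(-\tfrac13)|}{9\sqrt3\,(\pi v)^{7/3}a^{1/3}}\;\vartheta^{4/3}.\tag{23}$$

*If $u$ is large, $s_c(\vartheta)<s_c(0)$ for some $\vartheta>0$. There are then couplings at which a low-temperature paramagnet becomes ferromagnetic on heating.*

*Proof.* The function $\mathcal G$ continues analytically across the segment between $\pm ivq$, and $\mathcal G'=-1/(z^2+v^2q^2)$. Also $\mathcal D_0\ge\omega\mathcal G(\omega)$ and $\mathcal G(\omega)\ge c/(\omega+vq)$. So for a small $c_1$, the function $\ln(\mathcal D_\Delta/\mathcal D_0)$ is analytic and $O(w)$ in the disc $|\Delta|\le2c_1(\omega+vq)$.

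For real $\Delta$ its real part is even. It is therefore $O(w\Delta^2/(\omega+vq)^2)$ when $\Delta\le c_1(\omega+vq)$. By (6), the complementary region contributes $O(\min(\Delta^4,\Delta))$ to $\Gamma(\Delta,\vartheta)-\Gamma(0,\vartheta)$, uniformly in $\vartheta$. Dominated convergence gives boundedness and continuity. Expanding (20) to second order in $\Delta$ gives (21).

(i) In the strip $|\mathrm{Im}\,\Delta|\le\omega/2$ we have $\mathrm{Re}\,\mathcal D_\Delta>0$ and $|\mathcal D_\Delta-1|\le3w$. Thus $|\arg\mathcal D_\Delta|\le Cw$, which implies $|\partial_\Delta^4\ln\mathcal D_\Delta|\le Cw/\omega^4$ on the real axis. Hence $|\partial_\Delta^4\Gamma|\le C\vartheta^{-3}$. As $\Gamma$ is even, $\Phi$ is strictly convex in $\Delta^2$ for large $\vartheta$, and the first claim follows.

Since $g$ is bounded, $(RT_c)^2\sim s/8\pi^2u$ as $s\to\infty$. By (6), the low-temperature minimizer has $\Delta^2\sim s/2u$. Now use $Rm=N_0\Delta/2$.

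(ii) At $\vartheta=0$ consider

$$\mathcal I(q,\Delta)=\frac1\pi\int_0^\infty\ln|\mathcal D_\Delta/\mathcal D_0|\,d\omega .$$

For $\Delta\le c_1vq$, the analyticity just proved gives $\mathcal I=\mathcal I_2\Delta^2+\mathcal I_4\Delta^4+O(w\Delta^6/q^5)$, with $\mathcal I_2=O(w/q)$ and $\mathcal I_4=O(w/q^3)$. The remaining momenta contribute $O(\Delta^4)$. After rescaling $\omega$ by $vq$, dominated convergence shows that $q^3\mathcal I_4$ tends, as $q\to0$, to its value for $w=1$.

For $w=1$, shifting the contour gives

$$\mathcal I=\frac1\pi\int_0^\Delta\arg\mathcal G(0^++ix)\,dx=-\frac1\pi\int_0^\Delta\arctan\Big(\frac2\pi\,\mathrm{artanh}\frac x{vq}\Big)dx .$$

Thus $(vq)^3\mathcal I_4\to-(\pi^2-4)/6\pi^4$, and

$$g(\Delta,0)-g(0,0)\sim-\frac{\pi^2-4}{12\pi^6v^3}\,\Delta^2\ln\frac1\Delta .\tag{24}$$

This is the logarithm of Ref. [7], with its exact coefficient. It excludes a minimum of $u\Delta^2+g(\Delta,0)$ at $\Delta=0$. By continuity, the minimizers in (19) stay in a compact subset of $(0,\infty)$ for small $\vartheta$. So the moment jumps at $s_c$.

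For the temperature dependence, regard $\mathcal D_\Delta$ as a function of $z=i\omega$. Then $\mathcal D_\Delta/z$ is the Cauchy transform of a probability measure. The phase $\alpha(x)=\arg\mathcal D_\Delta(x+i0)$ has compact support, modulus at most $\pi$, and sign opposite to $x$. Hence

$$\ln|\mathcal D_\Delta|=-\frac1\pi\int \frac{|x\alpha(x)|}{x^2+\omega^2}\,dx .$$

Summing over $\omega$ gives

$$\Gamma=-\int_0^\infty\mathcal N_\Delta(x)\Big[\frac12+\frac1{e^{x/\vartheta}-1}\Big]dx,\qquad \mathcal N_\Delta(x)=\int\frac{d^3q}{(2\pi)^3}\,\frac{|\alpha(x)|+|\alpha(-x)|}\pi .\tag{25}$$

The phase is read from

$$\mathcal D_\Delta(x+i0)=1-w+\frac{wx}{2vq}\Big[\ln\Big|\frac{x-\Delta+vq}{x-\Delta-vq}\Big|-i\pi\,1_{|x-\Delta|<vq}\Big].$$

Take $\Delta=0$ and small $x$. Momenta $q<x^{1/3}$ and $q>1$ contribute $O(x)$. In between,

$$|\alpha|=\frac{\pi x}{2vaq^3}\,[1+O(q^2+x^2/q^6)].$$

Therefore $\mathcal N_0=x\ln(1/x)/(6\pi^2va)+O(x)$.

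Now take $\Delta$ in a compact subset of $(0,\infty)$. For $vq<\Delta/2$ the phase is nonzero only where $q^2\le C|x|$. These are the magnons, and they contribute $O(x^{3/2})$. For larger $q$, $1-w$ is bounded below, so $|\alpha|\le Cw|x|$ outside an exponentially thin shell around the logarithmic singularity. Therefore $\mathcal N_\Delta=O(x)$.

By (6), $\int\mathcal N_\Delta\,dx$ is bounded, so energies of order one and higher contribute exponentially little to the thermal part of (25). We conclude that

$$g(\Delta,\vartheta)=g(\Delta,0)+\frac{\vartheta^2\ln(1/\vartheta)}{36\,va\,\Delta^2}+O(\vartheta^2)$$

uniformly on such sets. Minimizing over $\Delta$ gives (22).

(iii) Write (21) as $2\vartheta\sum_{\omega>0}k(\omega)$. The integrand of $k$, and its first two derivatives with respect to $\ln\omega$, are bounded by $Cw\,\omega^2(\omega+vq)^{-4}\mathcal D_0^{-2}$. For $q,\omega\le1$, this bound times $q^2$ is at most $C\omega^2/(\omega+q^3)^2$. Rescale $q$ by $\omega^{1/3}$ and use dominated convergence. As $\omega\to0$, we get $k\sim k_1\omega^{1/3}$ and $k''\sim-\frac29k_1\omega^{-5/3}$, where

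$$k_1=\frac1{\pi^4v^2}\Big(\frac\pi{2va}\Big)^{1/3}\int_0^\infty\frac{dy}{(1+y^3)^2},\qquad\int_0^\infty\frac{dy}{(1+y^3)^2}=\frac{4\pi}{9\sqrt3}.$$

Also $k''=O(\omega^{-4})$ at infinity. With $t=2\pi\vartheta$ and braces denoting the fractional part, the trapezoidal formula gives

$$t\sum_{j\ge1}k(jt)-\int_0^\infty k\,d\omega=\frac{t^2}2\int_0^\infty k''(\omega)\Big\{\frac\omega t\Big\}\Big(1-\Big\{\frac\omega t\Big\}\Big)d\omega\sim k_1\,\zeta(-\tfrac13)\,t^{4/3}.$$

Dividing by $\pi$ gives (23), since $\zeta(-\frac13)<0$.

Finally, (24) and the boundedness of $g$ give $s_c(0)\ge g(0,0)-Ce^{-u/C}$. At $\vartheta=cu^{-3/2}$ with $c$ small, (19) and (23) give $s_c(\vartheta)\le g(0,0)-c'u^{-2}$. For large $u$ this is the smaller of the two. ∎

The magnon stiffness in lattice units is $\rho_s=a\Delta R=2aR^2m/N_0$. It is proportional to $m$, as Karchev found. His formula would nevertheless give $T_c=\kappa m^{2/3}\rho_s\sim R^{1/3}$, whereas $T_c\sim1/R$. The reason is that the magnon branch ends at lattice momenta of order $1/R$. It holds only $O(R^{-3})$ thermal magnons per site, far too few to cancel a moment of order $1/R$.

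## IV Conclusions

Equations (5) and (7) give a magnon-paramagnon free energy, derived from a lattice Hamiltonian, that is exact in the weakly ferromagnetic long-range limit. Equation (19) replaces the Curie formula of Ref. [6] in this limit.

For a spherical Fermi surface, the low-temperature moment is either zero or at least $N_0\Delta_*/2R$. There is thus no regime in which $T_c$ vanishes as a power of $m$. The law (22) reflects the familiar $T\ln(1/T)$ entropy of paramagnons [3]. Up to a logarithm, it makes the transition temperature on this branch vanish as the square root of the tuning parameter. This is the behaviour reported for MnSi [18], for which Ref. [6] had to assume an extra exponent. The negative sign in (23) comes from the precession term, which at long range dominates Moriya's mode coupling.

The results have definite limits. The band must satisfy (2), and a strong Hubbard repulsion or a nearest-neighbour exchange is not covered. The limit $R\to\infty$ is taken after the thermodynamic limit but before the scaled field is removed, as is usual for long-range models [10]. Theorem 1 therefore bounds the zero-field spontaneous moment at large finite $R$ from above. It does not prove long-range order in zero field at a fixed $R$.

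## References

[1] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026), github.com/openai/math.

[2] E. C. Stoner, Proc. R. Soc. A **165**, 372 (1938).

[3] T. Izuyama, D.-J. Kim and R. Kubo, J. Phys. Soc. Jpn. **18**, 1025 (1963); S. Doniach and S. Engelsberg, Phys. Rev. Lett. **17**, 750 (1966); W. F. Brinkman and S. Engelsberg, Phys. Rev. **169**, 417 (1968).

[4] T. Moriya and A. Kawabata, J. Phys. Soc. Jpn. **34**, 639 (1973); G. G. Lonzarich and L. Taillefer, J. Phys. C **18**, 4339 (1985).

[5] J. A. Hertz, Phys. Rev. B **14**, 1165 (1976); A. J. Millis, Phys. Rev. B **48**, 7183 (1993).

[6] N. Karchev, *Magnon-Paramagnon Effective Theory of Itinerant Ferromagnets*, arXiv preprint (August 1999).

[7] D. Belitz, T. R. Kirkpatrick and T. Vojta, Phys. Rev. Lett. **82**, 4707 (1999); M. Brando, D. Belitz, F. M. Grosche and T. R. Kirkpatrick, Rev. Mod. Phys. **88**, 025006 (2016).

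[8] M. Dzero and L. P. Gor'kov, Phys. Rev. B **69**, 092501 (2004).

[9] D. L. Maslov and A. V. Chubukov, Phys. Rev. B **79**, 075112 (2009), arXiv:0811.1732.

[10] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); E. H. Lieb, J. Math. Phys. **7**, 1016 (1966); J.-B. Bru, W. de Siqueira Pedra and K. Rodrigues Alves, *From Short-Range to Mean-Field Models in Quantum Lattices*, arXiv preprint (2022).

[11] N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, Invent. Math. **225**, 885 (2021); M. R. Christiansen, C. Hainzl and P. T. Nam, Forum Math. Pi **11**, e32 (2023).

[12] N. Benedikter, S. Lill, M. Porta and B. Schlein, *Upper Bound on the Correlation Energy of a Dense Fermi Gas in the Thermodynamic Limit*, arXiv:2610.25262.

[13] A. Jensen, E. Mourre and P. Perry, Ann. Inst. H. Poincaré Phys. Théor. **41**, 207 (1984).

[14] N. N. Bogolyubov, Jr., Physica **32**, 933 (1966).

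[15] H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969); F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[16] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[17] D. C. Brydges, *A short course on cluster expansions*, Les Houches lectures (1984).

[18] C. Pfleiderer, G. J. McMullan, S. R. Julian and G. G. Lonzarich, Phys. Rev. B **55**, 8330 (1997).
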